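\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Cc}{C^\infty_c}
\newcommand{\hh}{[[\hbar]]}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
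\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\qedsymbol}{$\triangleleft$}
\numberwithin{equation}{section}

\begin{document}
\title{An Algebraic Index Theorem for\\ Symplectic Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract.} For an arbitrary symplectic manifold with boundary we show that a star product
extends, uniquely up to isomorphism, to a formal deformation of Boutet de Monvel type. Its boundary
symbols are Wiener--Hopf operators along the characteristics.

We construct a canonical trace and prove the algebraic index theorem for it, with an explicit
boundary term and with no assumption on the characteristic foliation. If the closed characteristics
are nondegenerate, we also determine all other traces: there is one for each closed characteristic
and each nonzero multiplicity.

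{\bf Math.\ Subject Classification} 53D55, 58J20, 58J32, 19D55, 46L80.
}

\tableofcontents

\section*{Introduction}
A star product on a connected symplectic manifold $(M,\omega)$ of dimension $2n$ without boundary
has, up to a scalar, only one trace,
\begin{equation}\label{0.1}
\Tr f=(2\pi\hbar)^{-n}\Big(\int_M f\,\frac{\omega^n}{n!}+O(\hbar)\Big).
\end{equation}
Its values on idempotents are topological. If $e$ is an idempotent matrix with leading term $p$,
equal to a constant $e_\infty$ outside a compact set, then
\begin{equation}\label{0.2}
\Tr(e-e_\infty)=\int_M\hat A(M)\,e^\theta\,\ch(p),\qquad
\ch(p)=\tr\big(p\,e^{\frac i{2\pi}(dp)^2}\big)-\tr e_\infty ,
\end{equation}
where $\theta$ is the characteristic class of the star product. This is the algebraic index theorem
of Fedosov \cite{Fe} and of Nest and Tsygan \cite{NT1}. On a cotangent bundle it yields the
Atiyah--Singer formula.

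In the presence of a boundary even \eqref{0.1} is lost. A function supported in a boundary chart is
a commutator, so the functions which are smooth up to the boundary carry no nonzero trace.
Boutet de Monvel's calculus \cite{BdM} indicates what is missing, namely the singular Green terms.
Aastrup, Nest and Schrohe \cite{ANS1} found their semiclassical form. For a manifold $X$ with
boundary they showed that truncated $\hbar$-scaled pseudodifferential operators generate a
continuous field whose classical limit $C^*_r(T^-X)$ is noncommutative, with Toeplitz operators
attached to the boundary of $T^*X$. As a long term goal they proposed an algebraic index theory, in
the sense of Nest and Tsygan, for deformations of this kind.

This paper develops such a theory, for every symplectic manifold $M$ with smooth boundary $\Sigma$
and every class $\theta$.

For $M=T^*X$ the boundary symbols act in the conormal variable. The conormal lines are the
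characteristics of the hypersurface $\Sigma$, and this description makes sense in general. Write
$M=\{h\ge0\}$ and let $\varphi_t$ be the Hamiltonian flow of $h$. The operators to keep in mind are
\begin{equation}\label{0.3}
\op_\hbar(f)\,\hat\chi(D)+\int\op_\hbar(g(t))\,e^{itD}\,dt,\qquad D=\op_\hbar(h)/\hbar,
\end{equation}
where $\hat\chi$ is a smooth step function. The first summand is a truncated operator and the
second is a Green term. At $\hbar=0$ one is left with a function on $M$ and a family of Wiener--Hopf
operators along the characteristics. These pairs form our symbol algebra $\bA_0$. For $M=T^*X$ its
$C^*$-closure contains $C^*_r(T^-X)$ as a full corner. In general the characteristics may be closed,
dense or hyperbolic, and there is no reduced phase space to play the role of $T^*\partial X$.

We first prove that every star product on $M$ extends to a deformation $\bA$ of $\bA_0$ by
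bidifferential operators, and that the extension is unique up to isomorphism
(Theorem \ref{class}). These deformations are therefore classified by
$\theta\in[\omega]/2\pi\hbar+H^2(M,\C)\hh$.

Next we show that \eqref{0.1} extends canonically to a trace on $\bA$ (Theorem \ref{trace}). It need
not be the only one, and the dynamics on $\Sigma$ accounts for the others. They are concentrated on
the closed characteristics, and each nondegenerate closed characteristic, counted with its
multiplicity, carries exactly one (Theorem \ref{alltraces}).

The main result is Theorem \ref{index}. An idempotent $e$ over the unitization of $\bA$ has an
interior symbol $p$ and a boundary symbol $P=(P_x)_{x\in\Sigma}$, which is a family of idempotents
on $L^2(\R)^N$. We show that
\begin{equation}\label{0.4}
\Tr(e-e_\infty)=\int_M\hat A(M)\,e^\theta\,\overline{\ch}(p)
-\int_\Sigma\hat A(M)\,e^\theta\,
\Sp\Big((1-2P)\,dP\,e^{\frac i{2\pi}(dP)^2}\,[u,P]\Big).
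\end{equation}
Here $u$ is a smooth step function on $\R$, $\Sp$ is the operator trace, and
$\overline{\ch}(p)=\int u'(s)\varphi_s^*\ch(p)\,ds$. The identity holds on all of periodic cyclic
homology. Its right hand side is the integral of $\hat A(M)e^\theta$ against the Chern character
of a class in $K^0(M\setminus\Sigma)$ determined by $(p,P)$.

The closest earlier result is \cite{ANS2}, where the index theorem for elliptic boundary value
problems is derived from the continuous field and expressed by a cyclic cocycle. It is related to
Fedosov's formula \cite[Chapter 2]{Fe}; see also Boltachev and Savin \cite{BS}. These works concern
the pseudodifferential quantization of $T^*X$. Nest and Tsygan \cite{NT3} treated symplectic forms
with a logarithmic singularity at the boundary, which corresponds to the $b$-calculus and involves
no Green terms. Operator algebras for domains whose boundary is fibered by closed characteristics
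were constructed by Guillemin and Lerman \cite{GL} and by Hern\'andez-Due\~nas and Uribe \cite{HU}.
Algebraic index theorems with a noncommutative classical limit are known for orbifolds \cite{PPT}
and for discrete group actions \cite{GKN}.

Several of our tools have a history as well. Toeplitz operators along a flow were studied by Curto,
Muhly and Xia \cite{CMX}. The traces at closed characteristics are relatives of Fedosov's twisted
traces \cite{Fe2} and of the terms in Gutzwiller's trace formula. Commutators with a step function
are used in a similar way in Roe's cocycle \cite{Roe}. The proof of \eqref{0.4} uses \eqref{0.2},
together with a smooth form of Connes' Thom isomorphism \cite{Co1}.

Section 1 collects the results we quote. The deformations are constructed and classified in
Section 2, and their traces are studied in Section 3. In Section 4 we compute the $K$-theory and
the periodic cyclic homology of the symbol algebra. Section 5 contains the index theorem.

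{\em Remark on the conventions.} The parameter $\hbar$ is formal throughout, and \eqref{0.3} serves
only as motivation. Supports, tensor products and continuity of power series are understood
coefficientwise. A {\em formal differential operator} is a power series in $\hbar$ whose
coefficients are differential operators. The symbol $K^0$ denotes $K$-theory with compact supports.

\section{The Boundaryless Case}
\subsection*{Star Products}
Let $(Y,\omega)$ be a connected symplectic manifold of dimension $2n$ without boundary, oriented by
$\omega^n$. Star products on $C^\infty(Y)\hh$ are assumed to be bidifferential, with unit $1$. Every
point has a {\em Darboux chart}. By this we mean coordinates with $\omega=\sum d\xi_j\wedge dx_j$,
together with a formal differential operator $1+O(\hbar)$ which identifies $\star$ with the Moyal
product, normalized by $[x_j,\xi_k]=i\hbar\delta_{jk}$.

\begin{thm}[\cite{Fe,NT1,NT2}]\label{FNT}
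{\rm(a)} Star products are classified up to equivalence by their characteristic class
$\theta\in[\omega]/2\pi\hbar+H^2(Y,\C)\hh$.

{\rm(b)} There is a trace $\Tr$ on $\Cc(Y)\hh$ which equals $(2\pi\hbar)^{-n}\int f\,dx\,d\xi$ in
every Darboux chart. All $\C\hh$-linear traces are multiples of it.

{\rm(c)} Formula \eqref{0.2} holds on $Y$.
\end{thm}

\begin{rem}\label{adapted}
Let $h$ be a real function with $dh\neq0$ at a given point. There is a Darboux chart around this
point in which $h$ corresponds exactly to $\xi_n$. Indeed, choose coordinates with $\xi_n=h$. If the
image of $h$ in the Moyal algebra is $\xi_n+\hbar^jc+O(\hbar^{j+1})$ with $j\ge1$, solve
$\partial_{x_n}b=c$, apply $\exp(i\hbar^{j-1}\ad b)$, and iterate. We call such a chart
{\em adapted}. We write $s=x_n$, $\xi=\xi_n$, and $y\in\R^{2n-2}$ for the other coordinates.
\end{rem}

\subsection*{Homology Theories}
We work with complete bornological algebras and the completed bornological tensor product, so that
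$\Cc(Y)\hot\Cc(Y')=\Cc(Y\times Y')$. All extensions have bounded linear sections. A
{\em homology theory} is a sequence of functors $F_m$, $m\in\Z$, with natural long exact sequences,
which is invariant under smooth homotopies and stable under the algebra $\cK^\infty$ of rapidly
decreasing matrices.

Let $\cC$ be the algebra of smooth functions on $\R$ which vanish on $]-\infty,0]$ and are constant
on $[1,\infty[$. Let $\cC_0$ be the ideal of those supported in $[0,1]$. Then $\cC$ is smoothly
contractible, and the connecting map $F_{m+1}(B)\to F_m(\cC_0\hot B)$ is bijective for every $B$.

\begin{thm}\label{facts}
{\rm(a)} {\rm\cite{Cu,CMR}} Let $\fT_0^\infty$ be the algebra of all $T_f+K$, where $K\in\cK^\infty$
and $T_f$ is a Toeplitz operator whose symbol $f\in C^\infty(S^1)$ vanishes at a fixed point. Then
$F_*(\fT^\infty_0\hot B)=0$ for every homology theory and every $B$.

{\rm(b)} {\rm\cite{Co2,CQ,Me}} Periodic cyclic homology $HP_*$ is a homology theory. The quotient map
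of an extension with nilpotent kernel induces an isomorphism in $HP_*$. Moreover
$HP_0(\Cc(Y))\cong H^{ev}_c(Y,\C)$, and this space is spanned by Chern characters of elements of
$K^0(Y)$.

{\rm(c)} {\rm\cite{CT}, \cite[Chapter 7]{CMR}} There is a homology theory $k_*$, namely $K$-theory
stabilized by a Schatten ideal, such that the Chern character factors naturally as
$K_0(B)\to k_0(B)\to HP_0(B)$. The first arrow is bijective for local Banach algebras, in particular
for $C^*$-algebras and for $\Cc(Y)$.
\end{thm}

Part (c) will be used only for Theorem \ref{index}(c).

\section{Deformations for Manifolds with Boundary}
From now on $M$ is a connected symplectic manifold of dimension $2n$ with boundary $\Sigma$ and
interior $M^\circ$. It need not be compact. We take $\omega$ and the star products to be defined on
a manifold $\widetilde M$ obtained by attaching an open collar to $M$. We put
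$$A=(C^\infty(M)\hh,\star),\qquad A_c=\Cc(M)\hh,\qquad A^\circ=\Cc(M^\circ)\hh .$$

Fix a real $h\in C^\infty(\widetilde M)$ with $M=\{h\ge0\}$, $\Sigma=\{h=0\}$ and $dh\ne0$ on
$\Sigma$. The leading term of the derivation
$$L=\tfrac i\hbar[h,\,\cdot\,]=V+O(\hbar)$$
is the Hamiltonian vector field $V$. It is tangent to $\Sigma$ and has no zeros there. Its orbits in
$\Sigma$ are the {\em characteristics}. We may assume that its flow $\varphi_t$ is complete: multiply
$h$ by $\sum\varepsilon_j\psi_j$, where $\{\psi_j\}$ is a partition of unity and the
$\varepsilon_j>0$ are so small that $V$ is bounded in a complete metric.

By Duhamel's formula, $L$ generates a group of automorphisms $\alpha_t$ of $A$. Each $\alpha_t$ is
the composition of $\varphi_t^*$ with a formal differential operator $1+O(\hbar)$ which depends
smoothly on $t$.

\subsection*{The Symbol Algebra}
Let $S=\Cc(\R)$, with convolution as product. Let $W$ be the space of distributions
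\begin{equation}\label{kappa}
k(t)=\frac{\kappa(t)}{2\pi i\,(t-i0)},\qquad\kappa\in\Cc(\R),
\end{equation}
and set $\sigma(k)=\kappa(0)$. The Fourier transform $\hat k(\zeta)=\int k(t)e^{it\zeta}dt$ has a
Schwartz function as its derivative. It tends to $0$ at $-\infty$ and to $\sigma(k)$ at $+\infty$.
Fix $\chi\in W$ for which $\kappa=1$ near $0$. Then $W=\C\chi\oplus S$ and $\chi*\chi-\chi\in S$.

Now let $B$ be any algebra with a smooth action $\alpha$ of $\R$. On $W(B)=W\hot B$ we use the product
$$(k*k')(t)=\int k(s)\,\alpha_s\big(k'(t-s)\big)\,ds .$$
For $b\in B$ the commutator $[\chi,b](t)=\chi(t)(\alpha_tb-b)$ is smooth. Hence $W(B)$ is an algebra,
and with $B\rtimes\R=S\hot B$ we have the Wiener--Hopf extension
\begin{equation}\label{WH}
0\longrightarrow B\rtimes\R\longrightarrow W(B)\stackrel\sigma\longrightarrow B\longrightarrow0 .
\end{equation}
To $k\in W(B)$ we associate the $B$-valued kernel
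\begin{equation}\label{pi}
\pi(k)(s,s')=\alpha_s\big(k(s'-s)\big),\qquad s,s'\in\R .
\end{equation}
The map $\pi$ takes $*$ to the composition of kernels. For $B=\Cc(\Sigma)$ with the action
$\varphi_t^*$, evaluation at $x\in\Sigma$ gives a bounded operator $\pi_x(k)$ on $L^2(\R)$. It is a
pseudodifferential operator of order zero along the characteristic through $x$.

\begin{dfn}
The {\em symbol algebra} of $M$ is
$$\bA_0=\{(f,k)\in\Cc(M)\oplus W(\Cc(\Sigma))\mid\sigma(k)=f|_\Sigma\}.$$
We denote by $\fA$ its $C^*$-closure in the norm $\max\{\|f\|_\infty,\sup_x\|\pi_x(k)\|\}$.
\end{dfn}

\begin{ex}\label{cotangent}
Let $M=T^*X$, where $X$ is compact with boundary, and let $h$ be a boundary defining function of
$X$. Then $\Sigma\cong T^*\partial X\times\R$, and the flow translates the conormal variable. Let $v$
be the dual variable. After Fourier transform along the characteristics, $f|_\Sigma$ acts by
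convolution in $v$ and $\chi$ acts by multiplication with $\hat\chi(v)$. The closure of
$\Cc(\Sigma)\rtimes\R$ becomes $C_0(T^*\partial X)\otimes\cK(L^2(\R))$.

The product of such a convolution with $\hat\chi-1_{v>0}$ is compact. Therefore $q=(1,1_{v>0})$ is a
full projection in the multiplier algebra of $\fA$. The corner $q\fA q$ consists of the pairs whose
second entry is half-convolution by $f|_\Sigma$ plus an element of
$C_0(T^*\partial X)\otimes\cK(L^2(\R_+))$. By \cite[Sections 2 and 3]{ANS1} this is $C^*_r(T^-X)$.
So the smooth truncation $\hat\chi$ and the sharp one give Morita equivalent symbol algebras.
\end{ex}

\subsection*{Boutet de Monvel Deformations}
We shall deform the two components of $\bA_0$ and the relation between them. A bilinear map on
$\Cc(\Sigma\times\R)$ is called {\em bidifferential} if it is a locally finite sum of maps
\begin{equation}\label{bidiff}
(g,g')\mapsto\int c(x,s,t)\,(Qg)(x,s)\,(Q'g')(\varphi_sx,t-s)\,ds
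\end{equation}
with smooth $c$ and differential operators $Q,Q'$ on $\Sigma\times\R$. A {\em local product} is an
associative product $\circ=*+\sum_{l\ge1}\hbar^lB_l$ on
$$G=\Cc(\Sigma\times\R)\hh$$
with bidifferential $B_l$. Formula \eqref{bidiff} also makes sense for distributions in $t$ which
depend smoothly on $x$ and whose support is bounded in $t$. Mollification in $t$ shows that $\circ$
remains associative on them.

Let $\cD^\pm$ consist of the distributions $\kappa(x,t)(t\mp i0)^{-m}$ with
$\kappa\in\Cc(\Sigma\times\R)$ and $m\ge0$. Let $\cD^0$ consist of the locally finite sums
$\sum c_m(x)\delta^{(m)}(t)$ with smooth $c_m$. The {\em jump}
$$j:\cD^+\to\cD^0,\qquad j\big(\kappa\,(t-i0)^{-m}\big)=\kappa\,(t-i0)^{-m}-\kappa\,(t+i0)^{-m},$$
commutes with differential operators. Its kernel is $\Cc(\Sigma\times\R)$, and its range consists of
the compactly supported elements of $\cD^0$. For $k$ as in \eqref{kappa} we have
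$j(k)=\sigma(k)\delta$.

\begin{lemma}
For every local product, $\cD^+\hh$ and $\cD^0\hh$ are algebras, and $j$ is a homomorphism.
\end{lemma}

\begin{proof}
Multiplication by an element of $\cD^0\hh$, on either side, is a formal differential operator. So it
preserves $\cD^0\hh$ and $\cD^\pm\hh$ and commutes with $j$.

The Fourier transform of $\kappa(x,s,s')(s-i0)^{-m}(s'+i0)^{-m'}$ in $(s,s')$ decreases rapidly along
both ends of the diagonal. Hence $\cD^+\hh\circ\cD^-\hh\subset G$. For $k,k'\in\cD^+\hh$ we have
$k'-j(k')\in\cD^-\hh$, and thus $k\circ k'\equiv k\circ j(k')$ modulo $G$. This element lies in
$\cD^+\hh$, and its jump is $j(k)\circ j(k')$.
\end{proof}

\begin{dfn}\label{BdMdef}
A {\em Boutet de Monvel deformation} over $\star$ consists of a local product and a $\C\hh$-linear
homomorphism
$$\beta:A\to(\cD^0\hh,\circ),\qquad\beta(f)=f|_\Sigma\,\delta(t)+O(\hbar),$$
whose coefficients are given by differential operators on $M$ followed by restriction to $\Sigma$.
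Its algebra is
$$\bA=\{(f,k)\in A_c\oplus\cD^+\hh\mid j(k)=\beta(f)\}.$$
\end{dfn}

We have $\bA/\hbar\bA=\bA_0$ and an extension $0\to G\to\bA\to A_c\to0$. The elements of $G$ are the
{\em Green symbols}. As a module, $\bA\cong(\Cc(M)\oplus\Cc(\Sigma\times\R))\hh$, so that each
$\bA/\hbar^l\bA$ is a complete bornological algebra. The map $f\mapsto(f,0)$ embeds $A^\circ$ as an
ideal. An {\em isomorphism} of deformations is a $\C\hh$-algebra isomorphism which preserves $G$ and
induces an equivalence of star products.

These notions do not depend on $h$. Another choice replaces $V$ on $\Sigma$ by $aV$ with $a>0$, and
$t$ by $\int_0^ta(\varphi_rx)^{-1}dr$. If kernels are transformed as densities in $t$, this
substitution preserves convolution, bidifferential maps, $\cD^\pm$, $\cD^0$ and $j$.

\begin{thm}\label{class}
Over every star product there is a Boutet de Monvel deformation. It is unique up to an isomorphism
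which induces the identity on $A_c$. Consequently the isomorphism classes of Boutet de Monvel
deformations correspond bijectively to the classes $\theta\in[\omega]/2\pi\hbar+H^2(M,\C)\hh$.
\end{thm}

The last statement follows from the first two and Theorem \ref{FNT}(a). We prove existence and
uniqueness in turn.

\subsection*{Existence}
The idea is to impose the relation $h=\hbar D$ of \eqref{0.3} in $W(A_c)$. On the ideal
$\widehat G=A_c\rtimes\R=\Cc(M\times\R)\hh$ define
$$Zg=g\star h-i\hbar\,\partial_tg .$$
For $k\in W(A_c)$ we have $Z(k*g)=k*Zg$, because $\alpha_sh=h$. Integration by parts and
$i\hbar L=-[h,\cdot\,]$ give $Z(g*k)=(Zg)*k$. So $Z\widehat G$ is an ideal of $W(A_c)$.

Let $E:\Cc(\Sigma\times\R)\to\Cc(M\times\R)$ be the pull-back along a collar, multiplied by a
cut-off which is one near $\Sigma$ and has proper support over $\Sigma$.

\begin{lemma}\label{division}
Every $g\in\widehat G$ can be written uniquely as $g=Zg_1+E\,r(g)$ with $g_1\in\widehat G$ and
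$r(g)\in G$. The map $r$ is a formal differential operator followed by restriction to
$\Sigma\times\R$, and its leading term is the restriction.
\end{lemma}

\begin{proof}
We have $Z=h+\hbar Z_1$ with a formal differential operator $Z_1$. The map
$(g_1,g_2)\mapsto Zg_1+Eg_2$ is bijective modulo $\hbar$, hence bijective. With
$Rg=(g-E(g|_{\Sigma\times\R}))/h$ one finds
$$r(g)=\sum_{l\ge0}\big((-\hbar Z_1R)^lg\big)\big|_{\Sigma\times\R}.$$
By Taylor's formula each derivative of $Rg$ along $\Sigma\times\R$ is a differential expression
in $g$.
\end{proof}

Thus $r$ identifies $\widehat G/Z\widehat G$ with $G$. The induced product is
$g\circ g'=r(Eg*Eg')$. It is local, by Lemma \ref{division} and the form of $\star$ and $\alpha_s$.
The operator $r$ also acts on distributions in $t$, and mollification shows that the identity
$r(k*k')=r(k)\circ r(k')$ persists. Hence $\beta(f)=r(f\delta)$ is a homomorphism as required in
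Definition \ref{BdMdef}. This proves existence.

Since $r$ commutes with taking jumps, $k\mapsto(\sigma(k),r(k))$ maps $W(A_c)$ to $\bA$. It induces
the identity on $A_c$ and an isomorphism $\widehat G/Z\widehat G\to G$. Therefore
\begin{equation}\label{presentation}
\bA\cong W(A_c)/Z\widehat G .
\end{equation}

\subsection*{Uniqueness}
Let $(\circ,\beta)$ now be an arbitrary Boutet de Monvel deformation over $\star$, with algebra
$\bA'$. Multiplication by $\beta(1)=\delta+O(\hbar)$ is idempotent and invertible, so $\beta(1)$ is a
unit for $\circ$. As $h|_\Sigma=0$, the element $D=\beta(h)/\hbar$ lies in $\cD^0\hh$, and
\begin{equation}\label{Dcomm}
i[D,\beta(f)]=\beta(Lf),\qquad f\in A .
\end{equation}
Let $D_0$ be its leading term. By \eqref{Dcomm}, $D_0-i\delta'$ commutes under convolution with all
functions on $\Sigma$. Since $V$ has no zeros on $\Sigma$, it has order zero:
$D_0=i\delta'+c\,\delta$ with $c\in C^\infty(\Sigma)$. Left multiplication by $iD$ is therefore a
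formal differential operator with leading term $V-\partial_t+ic$.

The vector field $V-\partial_t$ is complete. So the equation $\partial_sU_s=iD\circ U_s$ has a unique
solution for given initial data, obtained order by order from transport equations. Take
$U_0=\beta(1)$. Then every coefficient of $U_s$ is a locally finite sum of terms
$c_m(x,s)\delta^{(m)}(t-s)$ with smooth $c_m$, and
$$U_s=a(x,s)\,\delta(t-s)+O(\hbar),\qquad a(x,s)=\exp\Big(i\int_0^sc(\varphi_rx)\,dr\Big).$$
Uniqueness of solutions and \eqref{Dcomm} give $U_s\circ U_{s'}=U_{s+s'}$ and
$U_s\circ\beta(f)=\beta(\alpha_sf)\circ U_s$. It follows that
$$r'(k)=\int\beta(k(s))\circ U_s\,ds$$
is multiplicative on $W(A_c)$.

By the form of $U_s$, the map $r'$ is a formal differential operator followed by restriction to
$\Sigma\times\R$. So it takes $\widehat G$ to $G$ and $W(A_c)$ to $\cD^+\hh$, and
$j(r'(k))=r'(\sigma(k)\delta)=\beta(\sigma(k))$. From $\beta(h)\circ U_s=-i\hbar\,\partial_sU_s$ and
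an integration by parts we get $r'(Zg)=0$. We obtain a homomorphism
$$(\sigma,r'):W(A_c)/Z\widehat G\longrightarrow\bA'$$
which is the identity on $A_c$. On $G$ it is a formal differential operator whose leading term is
multiplication by the nowhere vanishing function $a$. Hence it is bijective, and Theorem
\ref{class} is proved.\hfill$\triangleleft$

\section{Traces}
\subsection*{Local Description}
By a {\em trace} we mean a $\C\hh$-linear map $\tau:\bA\to\C\hh$ which has continuous coefficients
and vanishes on commutators. We use the presentation \eqref{presentation} and describe
$k\in W(A_c)$ by its numerator $\kappa\in\Cc(M\times\R)\hh$ as in \eqref{kappa}. Then $\tau$ becomes a
power series of distributions on $M\times\R$. The commutator with $b\in A$ becomes
$$(N_b\kappa)(t)=b\star\kappa(t)-\kappa(t)\star\alpha_tb .$$
This is a formal differential operator. Its leading term is multiplication by
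$b(x)-b(\varphi_tx)$, for $b\in C^\infty(M)$. Note that $N_h=-i\hbar L$.

\begin{lemma}\label{local}
A power series $\tau$ of distributions on $M\times\R$ defines a trace if and only if
\begin{equation}\label{T}
\tau\circ N_b=0\quad\text{for all }b\in A,\qquad\text{and}\qquad\tau\circ tZ=0 .
\end{equation}
These conditions are local on $M\times\R$. Suppose $O\subset M\times\R$ is open, and that $x$ and
$\varphi_tx$ lie in one fixed Darboux chart for all $(x,t)\in O$. Then on $O$ the first condition
need only be checked for the coordinate functions.
\end{lemma}

\begin{proof}
The second condition says that $\tau$ vanishes on $Z\widehat G$.

If $\tau$ is a trace, then $\tau(bkk')=\tau(k'bk)=\tau(kk'b)$ for $k,k'\in\bA$. Products span a dense
subspace modulo each power of $\hbar$, because $A_c$ has local units and $\widehat G$ has
approximate units. So the first condition holds.

Conversely assume \eqref{T}. Taking $b=h$ we get $\tau\circ L=0$. For scalar $w\in W$ and
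$k\in W(A_c)$ we have
$$w*k-k*w=Lk_1,\qquad k_1(t)=\int s\,w(s)\int_0^1\alpha_{\lambda s}\big(k(t-s)\big)\,d\lambda\,ds,$$
and $k_1\in\widehat G$ since $s\,w(s)$ is smooth. Thus $\tau(wk)=\tau(kw)$. For $b\in A_c$ it follows
that $\tau(bw\,k)=\tau(w\,kb)=\tau(k\,bw)$. The elements $bw$ span a dense subspace, so $\tau$ is a
trace.

Locality follows from a partition of unity. For the last statement, the identity
$[b\star b',k]=[b,b'k]+[b',kb]$ gives the first condition for all polynomials $b$. On $O$ the
operator $N_b$ depends only on the restriction of $b$ to the chart, and it does so continuously.
Polynomials are dense in the smooth functions on the chart.
\end{proof}

\subsection*{The Canonical Trace}
Suppose that $f\in\Cc(\widetilde M)\hh$ is supported where $dh\ne0$. There is a unique
$\rho_f\in\hbar^{-n}\Cc(\R)\hh$ with
$$\int\lambda^m\rho_f(\lambda)\,d\lambda=\Tr(f\star h^{\star m}),\qquad m=0,1,2,\ldots$$
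It is unique because a compactly supported function is determined by its moments. It exists by a
partition of unity, since in an adapted chart we can take
\begin{equation}\label{rho}
\rho_f(\lambda)=(2\pi\hbar)^{-n}\int f(y,s,\lambda)\,dy\,ds .
\end{equation}
Write an arbitrary $f\in A_c$ as $f_1|_M+f_2$, with $f_1$ as above and $f_2\in A^\circ$. Put
$$I(f)=\int_0^\infty\rho_{f_1}(\lambda)\,d\lambda+\Tr f_2,\qquad\rho_m(f)=\rho_{f_1}^{(m)}(0).$$
By \eqref{rho} these do not depend on the decomposition. For $k\in W(A_c)$ with $\sigma(k)=f$, the
function $k^\sharp(\zeta)=\hat k(\zeta)-1_{\zeta>0}f$ decreases rapidly. We define
\begin{equation}\label{Tr}
\Tr k=I(f)+\sum_{m\ge0}\frac{\hbar^{m+1}}{m!}\int\zeta^m\rho_m\big(k^\sharp(\zeta)\big)\,d\zeta .
\end{equation}

\begin{thm}\label{trace}
The functional $\hbar^n\Tr$ is a trace on $\bA$, supported in $M\times\{0\}$. On $A^\circ$, formula
\eqref{Tr} gives the trace of Theorem \ref{FNT}(b).
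\end{thm}

\begin{proof}
The last statement is clear. If $k$ vanishes near $t=0$, then $f=0$ and all moments of $\hat k$
vanish. This gives the statement on the support. It remains to verify \eqref{T}.

We have $\widehat{Zg}=\hat g\star h-\hbar\zeta\hat g$. Also $\rho_{f\star h}=\lambda\rho_f$, so that
$\rho_m(f\star h)=m\rho_{m-1}(f)$. Hence the series \eqref{Tr} for $Zg$ telescopes to zero.

Near $M^\circ\times\{0\}$ we have $\Tr k=\Tr\sigma(k)$, which vanishes on $[b,k]$. Near a point of
$\Sigma\times\{0\}$ we use an adapted chart. There $L=\partial_s$, so $\alpha_t$ is translation in $s$
for small $t$. The commutators with the $y_i$ and with $\xi$ are derivatives in $y$ and $s$, and
\eqref{rho} vanishes on these. For the remaining coordinate,
\begin{equation}\label{Ns}
[s,k]=i\hbar\,\partial_\xi k-tk .
\end{equation}
This element has interior symbol $i\hbar\,\partial_\xi f$, and as a distribution in $\zeta$,
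$$[s,k]^\sharp=i\hbar\,\partial_\xi k^\sharp+i\,\partial_\zeta k^\sharp+if\delta(\zeta).$$
Since $\rho_m\circ\partial_\xi=\rho_{m+1}$, the first two terms cancel in \eqref{Tr} after an
integration by parts. The third contributes $i\hbar\rho_0(f)$. Finally
$I(i\hbar\,\partial_\xi f)=-i\hbar\rho_0(f)$. Thus $\Tr[s,k]=0$.
\end{proof}

\subsection*{Closed Characteristics}
Let $\cP=\{(x,t)\in\Sigma\times\R\mid t\neq0,\ \varphi_tx=x\}$. This set is closed, since $V$ has no
zeros on $\Sigma$. It is the union of the circles $\gamma\times\{mT_\gamma\}$, where $\gamma$ is a
closed characteristic with minimal period $T_\gamma$ and $m\in\Z\setminus\{0\}$. The pair
$(\gamma,m)$ is {\em nondegenerate} if $1$ is not an eigenvalue of the $m$-th power of the linearized
return map of $\gamma$.

\begin{thm}\label{alltraces}
{\rm(a)} Every trace on $\bA$ is uniquely of the form $c\,\hbar^n\Tr+\tau'$, where $c\in\C\hh$ and
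$\tau'$ is a trace supported in $\cP$.

{\rm(b)} If $(\gamma,m)$ is nondegenerate, the traces supported in $\gamma\times\{mT_\gamma\}$ form a
free $\C\hh$-module of rank one. It has a generator with
$$\tau_{\gamma,m}(g)=\int_0^{T_\gamma}g(\varphi_sx,mT_\gamma)\,ds+O(\hbar),\qquad
g\in G,\ x\in\gamma .$$

{\rm(c)} If all pairs are nondegenerate, the traces are exactly the sums
$c\,\hbar^n\Tr+\sum c_{\gamma,m}\tau_{\gamma,m}$. The coefficients are arbitrary elements of $\C\hh$
and are uniquely determined.
\end{thm}

\begin{proof}
(a) On $M^\circ\times\R$ the operator $Z$ is invertible, because its leading term is $h>0$. So
$\tau(t\kappa)=0$ there, and $\tau$ factors through a trace on $A^\circ$. By Theorem \ref{FNT}(b) this
trace is $c\,\hbar^n\Tr$ for a unique $c$. Thus $\tau'=\tau-c\,\hbar^n\Tr$ is supported in
$\Sigma\times\R$. If $\varphi_tx\neq x$, a suitable $N_b$ is invertible near $(x,t)$, so $\tau'$
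vanishes there. It remains to show that $\tau'=0$ near $\Sigma\times\{0\}$.

We work in a small box in the variables $(y,s,\xi,t)$ of an adapted chart. As $\tau'$ annihilates
derivatives in $y$ and $s$, the value $\tau'(\kappa)$ depends only on $\int\kappa\,dy\,ds$. By the
support property it depends only on the Taylor series of this function at $\xi=t=0$. Let $c_{jl}$ be
the value of $\tau'$ on $\xi^jt^l$. Modulo a derivative in $s$ we have $g\star\xi=\xi g$. Hence
\eqref{Ns} and the second condition in \eqref{T} give
$$c_{j,l+1}=i\hbar\,j\,c_{j-1,l},\qquad c_{j+1,l+1}=i\hbar\,l\,c_{jl}\qquad(j,l\ge0).$$
Comparing the two, we find $(j+1-l)c_{jl}=0$. The first relation also gives $c_{01}=0$ and
$c_{j,j+1}=i\hbar j\,c_{j-1,j}$. So all $c_{jl}$ vanish.

(b) Put $T=mT_\gamma$ and $C=\gamma\times\{T\}$. Away from $t=0$, the second condition in \eqref{T}
says that $\tau$ factors through $r$. So we regard $\tau$ as a functional on $G$. The operators
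$N_b$, $L$ and $\alpha_t$ descend to $G$, and we have to find the solutions of $\tau\circ N_b=0$,
$b\in A$, near $C$.

{\em Local solutions.} Choose an adapted chart at $x_0\in\gamma$ and write
$(z_1,\ldots,z_{2n-1})=(y,s)$. Near $(x_0,T)$ the $2n$ operators
\begin{equation}\label{ops}
N_{z_1},\ \ldots,\ N_{z_{2n-1}},\ L
\end{equation}
commute, because commutators of coordinates are constants. Their leading terms are the functions
$w_i=z_i(x)-z_i(\varphi_tx)$ and the vector field $V$. By nondegeneracy, $(w_1,\ldots,w_{2n-1},s)$
are coordinates on $\Sigma\times\R$ near $(x_0,T)$. In them $C$ is given by $w=0$, and $V=\partial_s$
because $Vw_i=0$. Let $O$ be a box around $(x_0,T)$ in these coordinates.

On the test functions of an interval around $0$, both multiplication by the variable and
differentiation have a continuous left inverse and a cokernel of dimension one. Taking tensor
products, we see that the Koszul complex of $w_1,\ldots,w_{2n-1},\partial_s$ on $\Cc(O)$ has a
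continuous deformation retraction onto $\C$ in degree zero. The projection is
$g\mapsto\int g(0,s)\,ds$.

The Koszul complex of \eqref{ops} is a perturbation of this complex by terms $O(\hbar)$. By the
homological perturbation lemma \cite{Cr} it retracts onto $\C\hh$, with a projection
$\tau_O=\int g(0,s)\,ds+O(\hbar)$ whose coefficients are continuous. Hence the functionals which
annihilate the ranges of \eqref{ops} are the multiples of $\tau_O$. By Lemma \ref{local} these are
precisely the solutions on $O$. They are supported in $C$.

The solutions therefore form a local system of free rank one modules along $C$. The leading term of
$\tau_O$ is integration with respect to the flow parameter, which is globally defined on $C$. So the
holonomy is a scalar $\mu\in1+\hbar\C\hh$. We must show that $\mu=1$.

{\em The holonomy.} The automorphisms $\alpha_t$ map solutions to solutions, and every solution
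annihilates the range of $L$. So $t\mapsto\tau_O\circ\alpha_t$ is the continuation of $\tau_O$ along
$C$. In particular $\tau_O\circ\alpha_T=\mu^m\tau_O$ near $(x_0,T)$.

Let $g=bv$, where $b\in\Cc(M)$ and $v\in\Cc(\R)$ are nonnegative, positive at $x_0$ and $T$
respectively, and supported very close to these points. Then $\tau_O(g)\ne0$. Choose $\psi\in\Cc(M)$
equal to one near the supports of $b$ and of the $\alpha_tb$ for $t$ close to $T$, such that the
class of $\psi v$ in $G$ is supported in $O$. Then
$$g-\alpha_Tg=N_b(\psi v)+L\Big(v(t)\int_T^t\alpha_\lambda b\,d\lambda\Big).$$
Thus $\tau_O(\alpha_Tg)=\tau_O(g)$, and $\mu^m=1$. Since $\mu=1+O(\hbar)$, we get $\mu=1$.

(c) The coordinates in (b) show that $\cP$ is locally a single arc. Being closed, it is a locally
finite disjoint union of the circles $\gamma\times\{mT_\gamma\}$. Now apply (a), (b) and locality.
\end{proof}

\begin{rem}
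Ginzburg \cite{Gi} found smooth spheres without closed characteristics in $\R^{2n}$, $n\ge3$. For the
domains they bound, $\bA$ has a single trace up to scalars. For an ellipsoid with rationally
independent frequencies, the additional traces are indexed by
$\{1,\ldots,n\}\times(\Z\setminus\{0\})$. We do not determine the traces at degenerate closed
characteristics. They play no role in the index theorem, see Theorem \ref{index}(d).
\end{rem}

\section{$K$-theory and Cyclic Homology of the Symbol Algebra}
The following is a form of Connes' Thom isomorphism \cite{Co1}. Smooth versions are given in
\cite{ENN,CMR} under growth conditions on the action, which a hyperbolic flow does not satisfy.
For other results on the cyclic homology of smooth crossed products see \cite{Ni,X}. We include a
proof of the statement needed here. Its second step is Atiyah's rotation trick \cite{At}.

\begin{prop}\label{Thom}
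For every homology theory $F_*$ and every algebra $B$ with a smooth action of $\R$ we have
$F_*(W(B))=0$.
\end{prop}

\begin{proof}
{\em Step 1: the map $\sigma:W(B)\to B$ induces zero.} Let $\cK_c=\Cc(\R^2)$, with composition of
kernels. The functions $v\in\cC$ and the kernels \eqref{pi} are multipliers of $\cK_c\hot B$. The
commutator $[v,\pi(k)]$ has the kernel
\begin{equation}\label{comm}
\frac{v(s)-v(s')}{2\pi i\,(s'-s)}\ \alpha_s\big(\kappa(s'-s)\big),
\end{equation}
which is smooth and compactly supported. So $v\otimes k\mapsto v\,\pi(k)$ is multiplicative modulo
$\cK_c\hot B$, and it defines an extension of $\cC\hot W(B)$ by $\cK_c\hot B$. Restrict this
extension to $\cC_0\hot W(B)$. The connecting map of the restriction is zero, because it factors
through $F_*(\cC\hot W(B))=0$.

For $v\in\cC_0$ we have $v\,\pi(k)\equiv v(s)\,\alpha_s(\sigma k)\,\pi(\chi)$ modulo $\cK_c\hot B$.
Hence the restricted extension is the pull-back of
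\begin{equation}\label{Toep}
0\to\cK_c\hot B\to\cT\hot B\to\cC_0\hot B\to0,\qquad\cT=\cC_0\,\pi(\chi)+\cK_c,
\end{equation}
along $1\otimes\sigma$ followed by the automorphism $f(s)\mapsto\alpha_sf(s)$ of $\cC_0\hot B$. It is
therefore enough to show that the connecting map of \eqref{Toep} is injective.

Let $\Pi$ be the Hardy projection on $L^2(\R)$, with kernel $1/2\pi i(s'-s-i0)$. The Cayley
transform $L^2(\R)\to L^2(S^1)$ takes $\Pi$ to the Szeg\H o projection. It takes the elements of
$\cK_c$ to operators with smooth kernel on $S^1\times S^1$. The same is true for $v(\Pi-\pi(\chi))$,
$v\in\cC_0$, whose kernel is smooth and equals $v(s)/2\pi i(s'-s)$ for large $|s'|$. So \eqref{Toep}
maps to the tensor product with $B$ of
$$0\to C^\infty(S^1\times S^1)\to\fT_0^\infty+C^\infty(S^1\times S^1)\to J\to0,$$
where $J\subset C^\infty(S^1)$ is the ideal of the point corresponding to $\infty$. The connecting map
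of the latter extension, tensored with $B$, is bijective by Theorem \ref{facts}(a) and stability.
The inclusion $\cC_0\to J$ is a smooth homotopy equivalence. Injectivity follows.

{\em Step 2: trivial actions.} Let $E$ be any algebra, and let
$\partial_E:F_{*+1}(E)\to F_*(S\hot E)$ be the connecting map of \eqref{WH} for the trivial action.
The Fourier transform, followed by the identification of $\R$ with $]0,1[$ by the arctangent, gives a
homomorphism $\cF:W\to\cC$ which maps $S$ to $\cC_0$. By naturality, $\cF_*\partial_E$ is bijective
for every $E$.

Suppose $a\in F_*(S\hot E)$ and $\cF_*a=0$. Put $b=\partial_{S\hot E}\,a\in F_{*-1}(S\hot S\hot E)$,
with the new factor in first place. By naturality $(1\otimes\cF)_*b=0$. Rotation by a right angle is
an automorphism of the convolution algebra $S\hot S=\Cc(\R^2)$ which is smoothly homotopic to the
identity. Up to a reflection it exchanges the two factors. Hence also $(\cF\otimes1)_*b=0$. This
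says $\cF_*\partial_{S\hot E}\,a=0$, so $a=0$.

Thus $\cF_*$ is injective. It follows that $\partial_E$ is bijective, and $F_*(W\hot E)=0$.

{\em Step 3: the general case.} Let $\R$ act on $W(B)$ through its action on $B$. Then
$W(W(B))=W\hot W\hot B$, and the product is convolution over $\R^2$ twisted by $\alpha_{t_1+t_2}$. The
exchange of $t_1$ and $t_2$ is an automorphism which interchanges the two symbol maps
$\sigma_1,\sigma_2:W(W(B))\to W(B)$. By Step 1 for the algebra $W(B)$, one of them induces zero.
Hence both do.

The kernel of $\sigma_1$ consists of the distributions $\kappa(t_1,t_2)/(t_2-i0)$ with
$\kappa\in\Cc(\R^2)\hot B$. The substitution $(t_1,t_2)\mapsto(t_1+t_2,t_2)$ identifies it with the
untwisted tensor product $(B\rtimes\R)\hot W$. By Step 2 its homology vanishes, so $\sigma_1$ induces
an isomorphism. This isomorphism is zero, and therefore $F_*(W(B))=0$.
\end{proof}

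\begin{thm}\label{K}
The inclusion $\Cc(M^\circ)\to\bA_0$ induces an isomorphism in every homology theory. The inclusion
$C_0(M^\circ)\to\fA$ induces an isomorphism $K^*(M^\circ)\cong K_*(\fA)$.
\end{thm}

\begin{proof}
Let $I_\Sigma=\{f\in\Cc(M)\mid f|_\Sigma=0\}$. We have an extension
$$0\longrightarrow I_\Sigma\longrightarrow\bA_0\longrightarrow W(\Cc(\Sigma))\longrightarrow0 .$$
By Proposition \ref{Thom}, $F_*(I_\Sigma)\cong F_*(\bA_0)$. Choose a proper smooth homotopy of maps
$(M,\Sigma)\to(M,\Sigma)$ from the identity to a map which collapses a collar onto $\Sigma$. Pulling
back along it shows that $\Cc(M^\circ)\to I_\Sigma$ is a smooth homotopy equivalence.

The quotient $\fA/C_0(M^\circ)$ is the $C^*$-algebraic Wiener--Hopf extension of $C_0(\Sigma)$ by
$C_0(\Sigma)\rtimes\R$. Its connecting maps are the Thom isomorphisms \cite{Co1,FS}, so its
$K$-theory vanishes.
\end{proof}

In view of Example \ref{cotangent}, the second statement contains the computation of
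$K_*(C^*_r(T^-X))$ in \cite{ANS1}.

\section{The Index Theorem}
\subsection*{The Relative Chern Character}
Fix $u\in\cC$ with $u=1$ on $[1,\infty[$. For a form $\mu\in\Omega_c(M)$ put
$\bar\mu=\int u'(s)\,\varphi_s^*\mu\,ds$. For a form-valued kernel $K\in\cK_c\hot\Omega_c(\Sigma)$ put
$$\Sp K=\int K(s,s)\,ds\in\Omega_c(\Sigma).$$
For matrices, $\Sp$ includes the matrix trace. We let $\R$ act on $\Omega_c(\Sigma)$ by
$\varphi_t^*$. Restricting \eqref{comm} to the diagonal, we find for $k\in W(\Omega_c(\Sigma))$ that
\begin{equation}\label{anomaly}
\Sp\,[u,\pi(k)]=\frac i{2\pi}\int u'(s)\,\varphi_s^*\sigma(k)\,ds .
\end{equation}

Let $\epsilon$ be a variable of degree one which anticommutes with odd forms and has $\epsilon^2=0$.
Let $\mathbf\Omega$ be the graded algebra of all
$$(\mu,\ k+\epsilon K),\qquad\mu\in\Omega_c(M),\quad k\in W(\Omega_c(\Sigma)),\quad
\sigma(k)=\mu|_\Sigma,\quad K\in\cK_c\hot\Omega_c(\Sigma),$$
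where $k$ multiplies $K$ through $\pi$. Its part of degree zero is $\bA_0$. As $d$ commutes with
$\pi$ and with $u$, the formula
$$\mathbf d(\mu,\ k+\epsilon K)=\big(d\mu,\ dk+\epsilon([u,\pi(k)]-dK)\big)$$
defines a graded derivation with $\mathbf d^2=0$.

For a closed form $\eta$ of even degree on $M$, and with the boundary orientation on $\Sigma$, set
$$\Lambda_\eta(\mu,\ k+\epsilon K)=\int_M\eta\wedge\bar\mu-\int_\Sigma\eta\wedge(-2\pi i\Sp K).$$

\begin{lemma}\label{cycle}
There is a class $\phi_\eta\in HP^0(\bA_0)$, linear in $\eta$, with the following property. Let
$e_0=e_\infty+(f,k)$ be an idempotent, where $e_\infty\in M_N(\C)$ and $(f,k)\in M_N(\bA_0)$. Put
$p=e_\infty+f$ and $P=e_\infty+\pi(k)$. Then the pairing of $\phi_\eta$ with $[e_0]-[e_\infty]$ is
$$\int_M\eta\wedge\overline{\ch}(p)-\int_\Sigma\eta\wedge\cs(P),\qquad
\cs(P)=\Sp\Big((1-2P)\,dP\,e^{\frac i{2\pi}(dP)^2}\,[u,P]\Big).$$
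\end{lemma}

The argument of $\Sp$ has a smooth, compactly supported kernel. Indeed this holds for $[u,P]$, and
the other factors are supported within a bounded distance of the diagonal. So the growth of
$d\varphi_s$ causes no convergence problem.

\begin{proof}
The functional $\Lambda_\eta$ vanishes on graded commutators, since $\Sp$ does. By \eqref{anomaly}
and Stokes' theorem,
$$\Lambda_\eta\,\mathbf d(\mu,\ k+\epsilon K)
=\int_M\eta\wedge d\bar\mu-\int_\Sigma\eta\wedge(\bar\mu+2\pi i\,d\Sp K)=0 .$$
So $\Lambda_\eta$ is a closed graded trace. If $\eta$ has degree $2n-2m$, then
$\Lambda_\eta(a_0\,\mathbf da_1\cdots\mathbf da_{2m})$ is a bounded cyclic cocycle on $\bA_0$, see
\cite{Co2}. We normalize its class $\phi_\eta$ so that the pairing with $[e_0]-[e_\infty]$ is
$$\Lambda_\eta\tr\big(e_0\,e^{\frac i{2\pi}(\mathbf de_0)^2}-e_\infty\big).$$

It remains to compute the coefficient of $\epsilon$ in $P(dP+\epsilon[u,P])^{2m}$. It equals
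$$\sum_{l=0}^{2m-1}(-1)^lP\,(dP)^l\,[u,P]\,(dP)^{2m-1-l}.$$
We move the last factor to the front under $\Sp$ and use $dP\,P=(1-P)\,dP$. The trace of the sum
becomes $m\Sp\big((1-2P)(dP)^{2m-1}[u,P]\big)$. Multiplying by $-2\pi i\,(i/2\pi)^m/m!$ and summing
over $m\ge1$, we obtain $\cs(P)$.
\end{proof}

\subsection*{The Index Formula}
We represent $\hat A(M)e^\theta$ by closed forms. Note that $\hbar^n\hat A(M)e^\theta$ contains no
negative powers of $\hbar$.

\begin{thm}\label{index}
Let $\bA$ be a Boutet de Monvel deformation of a symplectic manifold $M$ with boundary $\Sigma$, with
characteristic class $\theta$.

{\rm(a)} Let $l\ge1$ and $z\in HP_0(\bA/\hbar^l\bA)$, and let $z_0$ be the image of $z$ in
$HP_0(\bA_0)$. Then
$$\langle\hbar^n\Tr,z\rangle\equiv\langle\phi_{\hbar^n\hat A(M)e^\theta},z_0\rangle\mod\hbar^l .$$

{\rm(b)} Let $e\in e_\infty+M_N(\bA)$ be an idempotent, where $e_\infty\in M_N(\C)$. Let $p$ and $P$ be
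the interior and boundary symbols of its leading term $e_0$. Then
$$\Tr(e-e_\infty)=\int_M\hat A(M)\,e^\theta\,\overline{\ch}(p)
-\int_\Sigma\hat A(M)\,e^\theta\,\cs(P).$$

{\rm(c)} Let $[p,P]\in K^0(M^\circ)$ correspond to $[e_0]-[e_\infty]\in K_0(\fA)$ under Theorem
\ref{K}. Then
$$\Tr(e-e_\infty)=\int_{M^\circ}\hat A(M)\,e^\theta\,\ch[p,P].$$

{\rm(d)} For an arbitrary trace $\tau=c\,\hbar^n\Tr+\tau'$ as in Theorem \ref{alltraces}(a) we have
$\tau(e-e_\infty)=c\,\hbar^n\Tr(e-e_\infty)$.
\end{thm}

\begin{proof}
Consider the commutative square
$$\begin{array}{ccc}
HP_0(A^\circ/\hbar^lA^\circ)&\longrightarrow&HP_0(\bA/\hbar^l\bA)\\
\downarrow&&\downarrow\\
HP_0(\Cc(M^\circ))&\longrightarrow&HP_0(\bA_0).
\end{array}$$
The vertical arrows are bijective by Theorem \ref{facts}(b), and the lower arrow is bijective by
Theorem \ref{K}. The lower left corner is spanned by Chern characters of idempotents which are
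constant outside a compact subset of $M^\circ$. These lift to idempotents for $\star$. Hence
$HP_0(\bA/\hbar^l\bA)$ is spanned by the Chern characters of classes $[e']-[e'_\infty]$ with
$e'\in e'_\infty+M_{N'}(A^\circ)$.

Both sides of (a) are linear in $z$; the left one is defined by Theorem \ref{trace}. So it suffices
to compare them on these classes. For such an $e'$ the boundary symbol is constant, and $\cs$
vanishes. The flow preserves $M^\circ$, so $\overline{\ch}(p')$ and $\ch(p')$ have the same class in
$H^*_c(M^\circ)$. By Lemma \ref{cycle}, the assertion for $e'$ is thus Theorem \ref{FNT}(c) on
$M^\circ$. This proves (a).

Part (b) follows by applying (a) to the Chern character of $[e]-[e_\infty]$, for all $l$.

For (c), Theorem \ref{K} and Theorem \ref{facts}(c) show that the image of $[e_0]-[e_\infty]$ in
$k_0(\bA_0)$ comes from a unique class $y\in k_0(\Cc(M^\circ))=K^0(M^\circ)$. Mapping to
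$k_0(\fA)=K_0(\fA)$, we see that $y=[p,P]$. Mapping to $HP_0(\bA_0)$, we see that the pairing of
$\phi_\eta$ with $[e_0]-[e_\infty]$ is $\int\eta\wedge\ch y$. Now use (a).

Finally, $\tau'$ vanishes on $A^\circ$. By the first paragraph it pairs to zero with
$HP_0(\bA/\hbar^l\bA)$ for all $l$. This gives (d).
\end{proof}

\begin{ex}
(a) If $e-e_\infty$ is a matrix of Green symbols, only the boundary term remains. We obtain an
algebraic index theorem for the space of characteristics, however singular that space may be.

The simplest case fixes the signs. Let $M=\{\xi\ge0\}\subset\R^2$ and $h=\xi$. Take
$k(x,t)=a(x)a(x+t)$, with real $a\in\Cc(\R)$ and $\int a^2=1$. Then $P_x$ is the projection onto
$a(x+\cdot)$, and
$$\cs(P)=\Big(\int u'(s)\,a(x+s)^2\,ds\Big)dx .$$
The boundary orientation is $-dx$, so Theorem \ref{index} gives $\Tr e=1$ for any idempotent
$e\in G$ with leading term $k$. This agrees with the leading term $\int k(x,0)\,dx$ of \eqref{Tr}.

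(b) Let $M=T^*X$ as in Example \ref{cotangent}, with the pseudodifferential star product. Then
$\theta=0$ and $\hat A(M)={\rm Td}(TX\otimes\C)$. The right hand side of Theorem \ref{index}(c) is
then Boutet de Monvel's topological index on $K_0(C^*_r(T^-X))\cong K^0(T^*X^\circ)$. It was
identified in \cite{ANS2} with the index map of the continuous field of \cite{ANS1}.
\end{ex}

\end{document}
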